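\documentclass[onecolumn,10pt,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{$1/r$ potential for rotating black holes in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The static black hole of $m$th order pure Lovelock gravity has a $1/r$ potential in $d=3m+1$ dimensions. Its rotating counterpart has been known only to first order in the spin, or through metrics that do not solve the field equations. We prove that, for every $m\geq2$ and every odd $d\geq3m+1$, the full vacuum equations admit asymptotically flat rotating black holes with small equal angular momenta. For odd $d$ with $2m+3\leq d<3m+1$, no such solution is uniformly close to the static one. On the borderline $d=3m+1=7,13,\ldots$ the $1/r$ potential survives rotation, but the spheres acquire a squashing that decays as $1/(r\ln r)$, with a coefficient fixed by the mass alone. The equatorial geometry agrees with Kerr at first order in the spin and differs from it at second order.
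\end{abstract}
\maketitle

\section{Introduction}

Pure Lovelock gravity keeps a single term, of order $m$ in the curvature, of the Lovelock action \cite{Lovelock}. Its static black hole has the potential $1/r^{\alpha}$, with $\alpha=(d-2m-1)/m$ \cite{DPP}. Chakraborty and Dadhich \cite{CD} observed that this is the Schwarzschild potential whenever $d=3m+1$. They argued that, gravitational waves and matter apart, an isolated object in these dimensions behaves as it does in four dimensional Einstein gravity. The correspondence has since been carried over to linear perturbations. Using the master equations of \cite{TS}, Gannouji, Rodr\'iguez Baez and Dadhich \cite{GRD} showed that the black hole is mode stable, with potentials of Regge-Wheeler and Zerilli form. Singha and Chakraborty \cite{SC} found that several of its Love numbers vanish.

All these results concern the static hole, and much less is known about rotation. Lovelock solutions of first order in the spin are available \cite{KC,Adair}. Exact rotating solutions have been found for specially tuned Lovelock polynomials \cite{Anabalon1,Cvetic,Anabalon2}, and numerical ones with equal spins in quadratic and cubic theories \cite{BKKR,Agurto}. For pure Lovelock gravity, Dadhich and Ghosh \cite{DG} proposed a metric of Myers-Perry form \cite{MP} that satisfies the equations only at leading order, and they left the existence of a true solution open. Their metric is still in use, and for $d=3m+1$ it leads to Kerr-like predictions \cite{Zhou}. To our knowledge no asymptotically flat rotating black hole of the full equations has been established for any $m\geq2$.

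The difficulty lies at infinity. The pure Lovelock equation has no linear term around flat space, so it stays nonlinear however far one goes from the hole. A deformation is therefore small only if it is small \emph{compared with the potential} at every radius. We call such a solution close to the static one. For $m\geq2$, odd $d\geq2m+3$ and equal angular momenta we prove the following.

(a) If $d\geq3m+1$, there is an asymptotically flat vacuum black hole with an analytic horizon for every horizon radius $r_h$ and every sufficiently small dimensionless spin $j$. These are the only solutions with this symmetry close to the static one.

(b) If $d<3m+1$, no rotating solution with this symmetry is close to the static one.

(c) If $d=3m+1$ and $j\neq0$, then as $r\to\infty$
\begin{equation}\label{main}
g_{tt}=-1+\frac{2M}{r}+O\Big(\frac{1}{r\ln^{2}r}\Big),\qquad
1-\frac{h^{2}}{r^{2}}=\frac{3m-5}{6m}\,\frac{M}{r\ln(r/r_h)}\,[1+o(1)] .
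\end{equation}
Here $M>0$ is a constant and $h/r$ measures the squashing of the spheres, as in \eqref{metric} below.

The spin is small but finite, and the solutions satisfy the full equations. This matters for (c), since the logarithm in \eqref{main} is missed at any finite order in $j$.

\section{Lovelock Gravity with Rotation}

Let $\mathcal L_0=1$ and
\begin{equation}
\mathcal L_k=\frac{1}{4^{k}k!}\,\delta^{A_1B_1\ldots A_kB_k}_{C_1D_1\ldots C_kD_k}R^{C_1D_1}_{A_1B_1}\cdots R^{C_kD_k}_{A_kB_k},\qquad
E^{A}_{B}=\frac{1}{4^{m}m!}\,\delta^{AA_1B_1\ldots A_mB_m}_{BC_1D_1\ldots C_mD_m}R^{C_1D_1}_{A_1B_1}\cdots R^{C_mD_m}_{A_mB_m}.
\end{equation}
The vacuum equation is $E_{AB}=0$. For a non-null vector $v$, the ratio $E(v,v)/g(v,v)$ is $\mathcal L_m$ with all indices restricted to $v^{\perp}$.

We put $d=2N+3$ and $n=d-2$, so that $m\alpha=2N-2m+2$ and $n+1=m(\alpha+2)$. The standard ansatz for equal angular momenta \cite{KLR} is
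\begin{equation}\label{metric}
ds^{2}=-fe^{2\delta}dt^{2}+\frac{dr^{2}}{f}+h^{2}(d\psi+\mathcal A-\Omega\,dt)^{2}+r^{2}ds^{2}_{\mathbb{CP}^{N}} ,
\end{equation}
where $f,\delta,h,\Omega$ depend on $r$. The base has holomorphic sectional curvature $4$ and K\"ahler form $J=\frac12d\mathcal A$, and $\psi$ has period $2\pi$. The sphere $S^{d-2}$ is round when $h=r$. Throughout, a prime denotes $r\,d/dr$. We define
\begin{equation}
a=1-f,\qquad H=h^{2}/r^{2},\qquad b=1-H,\qquad s=\tfrac12he^{-\delta}\Omega' .
\end{equation}
Relative to the potential, the deformation is measured by
\begin{equation}
V=(\beta,\xi,\sigma),\qquad \beta=\frac ba,\qquad \xi=\frac1a\Big(\frac{h'}{h}-1\Big),\qquad \sigma=\frac{s^{2}}{a^{2}} .
\end{equation}
We also use the abbreviations
\begin{equation}
\theta=\frac{f'}{2a},\qquad \Delta=\frac{\delta'}{a},\qquad u=\theta+f\Delta,\qquad q=1-\beta-f\xi .
\end{equation}

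Take the orthonormal frame $e^{\mu}$ ($\mu=0,1,2$) given by the first three terms of \eqref{metric}, together with $e^{i}$ on the base, and let $\ell=(h/r^{2})e^{2}$. The connection forms are $\omega_{i\mu}=(\nabla_\mu\ln r)e^{i}-\ell_\mu J_{ij}e^{j}$ and $\omega_{ij}=\hat\omega_{ij}-J_{ij}\ell$, where $\hat\omega$ belongs to $\mathbb{CP}^{N}$. The forms $\omega_{\mu\nu}$ are those of the $(t,r,\psi)$ metric. From now on all curvature components are multiplied by $r^{2}$. Cartan's equations give
\begin{gather}
R_{ijkl}=a(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk})+b\,Q(J)_{ijkl},\nonumber\\
R_{i\mu j\nu}=P_{\mu\nu}\delta_{ij}-F_{\mu\nu}J_{ij},\qquad R_{ij\mu\nu}=-2J_{ij}F_{\mu\nu},\label{curv}
\end{gather}
with $P_{\mu\nu}=r^{2}\ell_\mu\ell_\nu-r\nabla_\mu\nabla_\nu r$ and $F_{\mu\nu}=r^{2}\nabla_{[\mu}\ell_{\nu]}$. For any two-form $W$ we have written
\[
Q(W)_{ABCD}=W_{AC}W_{BD}-W_{AD}W_{BC}+2W_{AB}W_{CD}.
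\]
Components with an odd number of base indices vanish, and $R_{\mu\nu\rho\lambda}$ is the three dimensional curvature. The nonzero components of $P$ and $F$ are
\begin{equation}\label{PF}
P^{0}_{0}=-au,\quad P^{1}_{1}=-a\theta,\quad P^{2}_{2}=aq,\quad P_{02}=\sqrt f\,s,\quad F_{01}=\sqrt H\,s,\quad F_{12}=\sqrt{fH}\,a\xi .
\end{equation}
The three dimensional sectional curvatures, and the only off-diagonal component of the three dimensional Einstein tensor, are
\begin{align}
K_{02}&=-au(1+a\xi)-s^{2},& K_{12}&=-f[(a\xi)'+a\xi+a^{2}\xi^{2}]-a\theta(1+a\xi)-s^{2},\nonumber\\
K_{01}&=-(au)'+au-a^{2}u\Delta+3s^{2},& G_{02}&=\sqrt f\,[s'+(1+2a\xi)s].\label{K}
\end{align}

To find $E_{\mu\nu}$ we need $\mathcal L_m$ on the sum of the base directions and a two-plane $\Sigma$ in the $(t,r,\psi)$ space. This is a polynomial computation, so we may assume Euclidean signature and $a,b>0$. We use the algebra of double forms \cite{Labbi}, in which $g=e^{A}\otimes e^{A}$ and $R=\frac14R_{ABCD}\,e^{A}e^{B}\otimes e^{C}e^{D}$. In this algebra $\sum_k\mathcal L_k$ is the coefficient of ${\rm vol}\otimes{\rm vol}$ in $\exp(g+R)$. Let $\gamma=e^{i}\otimes e^{i}$, and let $K_\Sigma$, $P_\Sigma$, $F_\Sigma$ be the sectional curvature, the restriction of $P$ and the component of $F$ on $\Sigma$. Then \eqref{curv} reads
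\begin{equation}
R=\tfrac12a\gamma^{2}+\gamma P_\Sigma+Q\big(\sqrt b\,J-F/\sqrt b\big)+\big(K_\Sigma-3F_\Sigma^{2}/b\big)\,{\rm vol}_\Sigma\otimes{\rm vol}_\Sigma .
\end{equation}
Now $Q(W)=\frac12\hat W^{2}+2W\otimes W$, with $\hat W=W_{AB}\,e^{A}\otimes e^{B}$. The squares are removed, in the manner of Hubbard and Stratonovich, by averaging over standard Gaussian variables $x_0$ and $\mathbf x=(x_1,x_2,x_3)$:
\[
e^{a\gamma^{2}/2}=\big\langle e^{\sqrt a\,x_0\gamma}\big\rangle,\qquad
e^{Q(W)}=\big\langle\exp[x_1\hat W+(x_2+ix_3)W\otimes1+(x_2-ix_3)1\otimes W]\big\rangle .
\]
Inside the average the top coefficient factorizes over $\Sigma$ and the $N$ complex lines of the base. We give the $\gamma$ in $g$ a coefficient $\zeta$, so that the factors of $\gamma$ in $\exp(\gamma P_\Sigma)$ become derivatives. The result is
\begin{equation}
\sum_k\mathcal L_k=\Big\langle\Big[1+K_\Sigma+{\rm tr}P_\Sigma\,\partial_\zeta+\det P_\Sigma\,\partial_\zeta^{2}+\frac{F_\Sigma^{2}}{b}(\mathbf x^{2}-3)\Big]\big[(\zeta+\sqrt a\,x_0)^{2}+b\,\mathbf x^{2}\big]^{N}\Big\rangle_{\zeta=1}.
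\end{equation}
Since $\langle\mathbf x^{2l}\rangle=(2l+1)!!$, the last factor has the average $\sum_kZ_k\zeta^{2N-2k}$, where
\begin{equation}\label{Z}
Z_k=\sum_{l=0}^{k}\binom Nl\frac{(2l+1)!!\,(2N-2l)!}{2^{k-l}(k-l)!\,(2N-2k)!}\,a^{k-l}b^{l}.
\end{equation}
Gaussian integration by parts replaces $\partial_\zeta^{2}$ by $2\partial_a$ and $(\mathbf x^{2}-3)/b$ by $2\partial_b$. Write $X=Z_m$ and $Y=Z_{m-1}$, with subscripts for partial derivatives. The part of degree $m$ is then
\begin{equation}\label{plane}
\mathcal L_m=X+Y(K_\Sigma+m\alpha\,{\rm tr}P_\Sigma)+2Y_a\det P_\Sigma+2Y_bF_\Sigma^{2}.
\end{equation}
On a timelike plane $F_\Sigma^{2}$ is negative, for example $-F_{01}^{2}$ on the plane $01$. As \eqref{plane} holds for every $\Sigma$,
\begin{equation}\label{E}
E_{\mu\nu}=Xg_{\mu\nu}+Y\big[m\alpha(g_{\mu\nu}{\rm tr}P-P_{\mu\nu})-G_{\mu\nu}\big]+2Y_a({\rm adj}P)_{\mu\nu}+Y_b\big(g_{\mu\nu}F_{\rho\lambda}F^{\rho\lambda}-2F_{\mu\rho}F_\nu{}^{\rho}\big),
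\end{equation}
where adj denotes the adjugate. The $U(N)$ isotropy gives $E_{\mu i}=0$ and $E_{ij}\propto\delta_{ij}$. Once $E_{\mu\nu}=0$, the radial Bianchi identity forces $E_{ij}=0$ wherever $f\neq0$. Hence only $E_{02}$ and the three diagonal components of \eqref{E} have to be imposed.

Comparing coefficients in \eqref{Z} gives $2X_a=m\alpha(m\alpha-1)Y$ and $2X_b=m\alpha[3Y+2(b-a)Y_b]$. By homogeneity, the field equations therefore involve only the function $B(\beta)=2aY_b/Y$:
\begin{equation}\label{AC}
A\equiv\frac{2aY_a}{Y}=2(m-1)-\beta B,\qquad C\equiv\frac{X}{aY}=\frac\alpha2\big[m\alpha-1+3\beta+\beta(\beta-1)B\big].
\end{equation}
This function is analytic near $\beta=0$, say $B=B_0+B_1\beta+\cdots$, because
\begin{equation}\label{Y}
Y\propto a^{m-1}\Big[1+\frac{3(m-1)}{d-4}\beta+\frac{15(m-1)(m-2)}{2(d-4)(d-6)}\beta^{2}+\cdots\Big].
\end{equation}

Put $u=\alpha/2+w$ and $\theta=\alpha/2+\vartheta$. The equation $E_{02}=0$ is the conservation of angular momentum,
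\begin{equation}\label{J}
(r^{m\alpha+1}HYs)'=0 .
\end{equation}
Together with the definitions it gives
\begin{equation}\label{e0}
a'=-2\theta a,\qquad \beta'=2\theta\beta-2H\xi,\qquad \sigma'=-\sigma(2+4a\xi-4m\vartheta+B\beta').
\end{equation}
The vanishing of \eqref{plane} on the plane $02$ reads
\begin{equation}\label{eu}
u\Pi=C+m\alpha q-\sigma(a-fA),\qquad \Pi\equiv m\alpha+1+a\xi+Aq .
\end{equation}
We simplify this with \eqref{AC}, subtract it from the equation for the plane $12$, and finally take the plane $01$. The three results are
\begin{align}
w\Pi&=\tfrac\alpha2\big[\beta-(1+f)\xi-fB\beta\xi\big]-\sigma(a-fA),\label{e1}\\
\Delta\Pi&=\xi'+(1-2\theta)\xi+(a-HB)\xi^{2}+A\sigma,\label{e2}\\
w'-w+au\Delta&=\tfrac\alpha2\beta\big[3+(\beta-1)B\big]-\beta Bu\theta+2mw\vartheta+\sigma(3a-HB).\label{e3}
\end{align}
For small $\beta$ and $0<a<1$, Eqs.~\eqref{e0} and \eqref{e1}--\eqref{e3} are the complete vacuum equations. The static black hole is $V=w=\Delta=0$, with $a=(r_h/r)^{\alpha}$ and $\Pi=n$.

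\section{Rotating Black Holes}

We can now make the notion of closeness precise. A solution \eqref{metric} on $r>r_h$ is \emph{close to the static one} if $f$ increases from $0$ at $r_h$ to $1$ at infinity and $|V|<\epsilon$ everywhere. Here $\epsilon>0$ is a sufficiently small constant depending only on $m$ and $d$. Additive constants in $\delta$ and $\Omega$ are coordinate changes and are disregarded.

The first step is to solve the equations for the derivatives. Eq.~\eqref{e1} gives $w$ as an analytic function of $(a,V)$ near $[0,1]\times\{0\}$, vanishing at $V=0$. Insert it in \eqref{e3}, and eliminate $a',\beta',\sigma',\xi'$ by \eqref{e0} and \eqref{e2}, with $\theta=u-f\Delta$. The resulting equation is linear in $\Delta$. The contributions to the coefficient of $\Delta$ that come through $\theta$ carry a factor $f$ and vanish at $V=0$. The remaining contribution is
\[
\Pi\,\partial_\xi w+au=f(uA-m\alpha),
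\]
as one sees by differentiating \eqref{eu} with respect to $\xi$. The whole coefficient is thus $f$ times an analytic function that equals $-\alpha$ at $V=0$. So $f\Delta$ and $\vartheta$ are analytic in $(a,V)$ and vanish at $V=0$.

In particular $\theta>0$, and we may use $\tau=-\ln a$, with $\tau'=2\theta$, as the radial variable. The horizon is at $\tau=0$. The field equations become equivalent to a system
\begin{equation}\label{sys}
\frac{d\beta}{d\tau}=U_1(a,V),\qquad \frac{d(f\xi)}{d\tau}=U_2(a,V),\qquad \frac{d\sigma}{d\tau}=\sigma U_3(a,V),
\end{equation}
with $U_1,U_2,U_3$ analytic near $[0,1]\times\{0\}$.

To linearize it at $V=0$, note that \eqref{e1} and \eqref{e2} become
\begin{equation}\label{lin1}
nw=\tfrac\alpha2[\beta-(1+f)\xi]-\sigma[a-2(m-1)f],\qquad n\Delta=\xi'+(1-\alpha)\xi+2(m-1)\sigma ,
\end{equation}
where a prime is now $\alpha\,d/d\tau$. Substitution in \eqref{e3}, together with \eqref{e0}, gives
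\begin{equation}\label{lin}
\sigma'=-2\sigma,\qquad\beta'=\alpha\beta-2\xi,\qquad (f\xi)'=-\frac\Lambda2\beta+2\sigma\Big(\frac{B_0}{\alpha}-a\Big),
\end{equation}
with
\begin{equation}
B_0=\frac{6(m-1)}{d-4},\qquad \Lambda=(\alpha+2)(2-B_0)=\frac{2(d-1)(d-3m-1)}{m(d-4)} .
\end{equation}
There are two checks on \eqref{lin}. For $\sigma=0$ it is the static tensor quadrupole equation of \cite{TS,SC}. For $m=1$ it has the Myers-Perry solution $\beta=-4\sigma/(\alpha+2)^{2}$.

Consider next the horizon. Along a small bounded solution, $\beta$ and $\sigma$ have limits $\beta_h,\sigma_h$ at $\tau=0$, and $f\xi\to0$. Hence
\begin{equation}
\beta=\beta_h+\int_0^{\tau}U_1\,d\tau,\qquad\sigma=\sigma_h+\int_0^{\tau}\sigma U_3\,d\tau,\qquad\xi=\frac{1}{1-e^{-\tau}}\int_0^{\tau}U_2\,d\tau .
\end{equation}
By \eqref{lin}, $U_2$ has no term linear in $\xi$. The right hand sides therefore define a contraction on a small ball in the norm $\sup_{|\tau|<\tau_0}(|\beta|+|\sigma|+\eta|\xi|)$, if first $\eta$ and then $\tau_0$ are chosen small. This holds both for continuous functions on $(0,\tau_0)$ and for holomorphic functions on the disc $|\tau|<\tau_0$. So each small pair $(\beta_h,\sigma_h)$ determines exactly one small solution, which is analytic at the horizon and in $(\beta_h,\sigma_h)$. For small enough data it extends to any prescribed finite $\tau_1$.

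At infinity we adjoin $da/d\tau=-a$ to \eqref{sys}. This gives an analytic autonomous system with a fixed point at $a=V=0$. By \eqref{lin} its eigenvalues are
\begin{equation}
-1,\qquad-\frac2\alpha,\qquad\frac{\lambda_\pm}{\alpha},\qquad\text{where}\quad\lambda_\pm=\tfrac12\big(\alpha\pm\sqrt{\alpha^{2}+4\Lambda}\big).
\end{equation}
The last two eigenvectors have $a=\sigma=0$ and $\xi/\beta=\lambda_\mp/2$. We use the standard invariant manifold theorem \cite{Kelley,Shub} in the following form. Near the fixed point there is a locally invariant manifold $\mathcal W$, of any prescribed finite smoothness, tangent to the spectral subspace with non-positive real parts. It contains every orbit that stays in a small neighbourhood for all later times. It also contains the stable manifold, which is tangent to the subspace with negative real parts and consists of exponentially converging orbits. The static solution lies in both.

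Suppose first that $d\geq3m+1$. Then $\Lambda\geq0$ and $\lambda_-\leq0<\lambda_+$. Thus $\mathcal W$ is a graph $\xi=\Xi(a,\beta,\sigma)$, with $\partial_\beta\Xi=\lambda_+/2>0$ at the origin. Fix $\tau_1$ large, so that $\partial_\beta\Xi>0$ on the static orbit for $\tau\geq\tau_1$. A solution close to the static one must satisfy
\begin{equation}\label{match}
\big[\xi-\Xi(a,\beta,\sigma)\big]_{\tau=\tau_1}=0 .
\end{equation}
At the static solution, the derivative of $V$ with respect to $\beta_h$ is the regular solution of \eqref{lin} with $\sigma=0$ and $\beta_h=1$. As long as its $\beta$ is positive, $f\xi$ cannot increase from zero, so $\xi\leq0$ and $\beta'>0$. Hence $\beta>0$ and $\xi\leq0$ for all $\tau$, and the left hand side of \eqref{match} has a strictly negative $\beta_h$ derivative. By the implicit function theorem, \eqref{match} has a unique small solution $\beta_h(\sigma_h)$, as smooth as $\Xi$.

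We define the spin $j$ by $s(r_h)=-(\alpha+2)j/2$, so that $\sigma_h=(\alpha+2)^{2}j^{2}/4$. We claim that for small $j$ the matched solution exists for all $\tau$ and obeys
\begin{equation}\label{claim}
\sup_\tau|V|=O(j^{2}),\qquad\lim_{\tau\to\infty}V=0,\qquad\int_0^{\infty}|\vartheta|\,d\tau=O(j^{2}).
\end{equation}
For $d>3m+1$ this is immediate. On $\mathcal W$ the pair $(\beta,\sigma)$ evolves with a constant matrix of negative eigenvalues $\lambda_-/\alpha$ and $-2/\alpha$, plus a correction $O(a+|V|)$. So $V$ decays exponentially from a value $O(j^{2})$. For $d=3m+1$ we have $\lambda_-=0$, and \eqref{claim} is proved in the next section.

Given \eqref{claim}, the metric follows by quadrature. The radius is fixed by $d\ln r=d\tau/(\alpha+2\vartheta)$ and an arbitrary $r_h$. Thus $r$ covers $[r_h,\infty)$ and $ar^{\alpha}$ tends to a positive constant $2M$. Next $h^{2}=r^{2}(1-a\beta)$, and $s$ is given by \eqref{J}. We integrate $\delta'=a\Delta$ and $\Omega'=2se^{\delta}/h$ inwards, with $\delta=\Omega=0$ at infinity. In terms of $\varrho=r_h/r$ we obtain, uniformly on $r\geq r_h$,
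\begin{equation}\label{est}
f=1-\varrho^{\alpha}[1+O(j^{2})],\qquad\delta=O(j^{2}\varrho^{\alpha}),\qquad\frac hr=1+O(j^{2}\varrho^{\alpha}),\qquad\Omega=\frac{j}{r_h}\varrho^{\alpha+2}[1+O(j^{2})].
\end{equation}
The metric is therefore asymptotically flat, at the same rate as the static one.

At $r_h$ the function $f$ has a simple zero, and $\Delta$ is analytic by \eqref{e2}. So all the metric functions are analytic there. With $dv=dt+e^{-\delta}dr/f$ and $d\tilde\psi=d\psi+\Omega e^{-\delta}dr/f$, the metric becomes
\[
ds^{2}=-fe^{2\delta}dv^{2}+2e^{\delta}dv\,dr+h^{2}(d\tilde\psi+\mathcal A-\Omega\,dv)^{2}+r^{2}ds^{2}_{\mathbb{CP}^{N}},
\]
which extends analytically through $r_h$. This surface is a non-degenerate Killing horizon of spherical topology. For $j\neq0$ it rotates relative to infinity with $\Omega_H=\Omega(r_h)\neq0$, and it is surrounded by an ergoregion. Together with the uniqueness of $\beta_h(\sigma_h)$, this gives (a).

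Suppose now that $d<3m+1$. Then $\Lambda<0$ and both $\lambda_\pm$ have positive real part. The manifold $\mathcal W$ is a graph over $(a,\sigma)$, so matching imposes two conditions on $(\beta_h,\sigma_h)$. By the inverse function theorem, the static solution is isolated unless \eqref{lin} has a nonzero solution that is regular at the horizon and tangent to $\mathcal W$. Tangency means $\beta,\xi=O(\sigma)$ at infinity. Since the solutions with $\sigma=0$ grow, there is only one candidate up to scale. With $\mu_k=2+k\alpha$, it is
\begin{equation}
\beta=\sigma\sum_{k\geq1}\frac{y_k}{\mu_k}a^{k-1},\qquad\xi=\frac\sigma2\sum_{k\geq1}y_ka^{k-1}.
\end{equation}
This form solves the second equation of \eqref{lin}, and the third requires
\begin{equation}
y_1=-\frac4\alpha,\qquad\Big(1-\frac{\Lambda}{\mu_1\mu_2}\Big)y_2=-\frac{8}{\alpha(\alpha+2)},\qquad\Big(1-\frac{\Lambda}{\mu_{k-1}\mu_k}\Big)y_k=y_{k-1}\quad(k\geq3).
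\end{equation}
The brackets exceed one and are $1+O(k^{-2})$, so $y_k\to y_\infty\neq0$. The series converge for $a<1$, and Abel's theorem gives $2f\xi/\sigma\to y_\infty$ as $a\to1$. Thus $\xi$ diverges at the horizon, which proves (b).

\section{The $1/r$ Potential}

It remains to treat $d=3m+1$, where $\alpha=1$, $\Lambda=0$ and $B_0=2$. In linear theory the squashing now falls off exactly as fast as the potential. Whether it remains small is decided by two signs: that of its self-interaction, and that of the squashing produced by rotation.

For the first sign, consider the invariant curve $\mathcal W\cap\{a=\sigma=0\}$. On it $\xi=\beta/2+O(\beta^{2})$ and $\beta'=-c\beta^{2}+O(\beta^{3})$ for some constant $c$. By \eqref{e1} and \eqref{e2}, the quantities $w,\Delta,\vartheta$ are $O(\beta^{2})$, so $w'=O(\beta^{3})$. Up to cubic terms, \eqref{e0} gives $\beta-2\xi=-c\beta^{2}$, and $\xi'=-c\beta^{2}/2$. To the same accuracy \eqref{e1}--\eqref{e3} become
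\begin{equation}\label{quad}
nw=-\tfrac12(c+1)\beta^{2},\qquad n\Delta=-\tfrac12(c+1)\beta^{2},\qquad-w=\big(1-\tfrac34B_1\big)\beta^{2}.
\end{equation}
From \eqref{Y} we find $B_1=(4m-10)/(3m-5)$, so $1-\frac34B_1=5/(6m-10)$. Since $n=3m-1$,
\begin{equation}\label{c}
c=\frac{12m}{3m-5}>0,\qquad\vartheta=w-\Delta=O(\beta^{3}).
\end{equation}
A small positive $\beta$ therefore decays, whereas a negative one is driven away from the static solution.

For the second sign, one checks directly that \eqref{lin} is solved by
\begin{equation}\label{V1}
\sigma_1=\tfrac94j^{2}a^{2},\qquad\beta_1=j^{2}(6+3a-a^{2}),\qquad\xi_1=j^{2}\big(3+3a-\tfrac32a^{2}\big).
\end{equation}
Any other solution that is regular at the horizon and has the same $\sigma$ differs from this by a multiple of the unbounded solution $(\beta,\xi)=(1/a,0)$. Note that $\beta_1>0$, opposite in sign to the Myers-Perry case.

We now combine the two. Inside $\mathcal W$ the stable manifold is a graph $\beta=\varphi(a,\sigma)$, with $\varphi(a,0)=0$. Let $p=\beta-\varphi(a,\sigma)$. Since $p=0$ is invariant, the flow on $\mathcal W$ has the form
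\begin{equation}\label{p}
\frac{dp}{d\tau}=p\,\big[g_0(a)-cp+O(p^{2}+a|p|+\sigma)\big],\qquad g_0(a)=O(a).
\end{equation}
Put $I(\tau)=\exp(-\int_\tau^{\infty}g_0\,d\tau)=1+O(a)$. The derivative of the matched family with respect to $j^{2}$ at $j=0$ is regular at the horizon and tangent to $\mathcal W$. By \eqref{p} its $p$ component is a multiple of $I$, so this derivative is bounded. The term of order $j^{2}$ in the family is therefore \eqref{V1}, and letting $a\to0$ fixes the multiple:
\begin{equation}\label{split}
\beta_1=6j^{2}I+\sigma_1\,\partial_\sigma\varphi(a,0),\qquad p(\tau_1)=6j^{2}I(\tau_1)+O(j^{4}).
\end{equation}
In particular $p(\tau_1)>0$ for small $j\neq0$.

As long as the orbit stays near the fixed point, $p$ remains positive and $\sigma=O(j^{2}e^{-\tau})$. Eq.~\eqref{p} then gives $d\ln(p/I)/d\tau\leq-cp/2+O(\sigma)$, which integrates to
\begin{equation}\label{bound}
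0<p\leq{\rm const}\times\frac{j^{2}}{1+j^{2}\tau}.
\end{equation}
So for small $j$ the orbit never leaves the neighbourhood, and it tends to the fixed point. On $\mathcal W$ the functions $\vartheta$ and $\Delta$ vanish when $p=\sigma=0$. By \eqref{quad} and \eqref{c} they obey
\begin{equation}\label{th}
\vartheta=O(p^{3}+ap+\sigma),\qquad\Delta=O(p^{2}+ap+\sigma).
\end{equation}
This proves \eqref{claim} and completes (a). At large $r$, \eqref{th} also gives $ar=2M[1+O(\ln^{-2}r)]$ and $\delta=O(r^{-1}\ln^{-2}r)$. As $g_{tt}=-fe^{2\delta}+h^{2}\Omega^{2}$, the first formula of \eqref{main} follows.

The squashing can be followed all the way from the horizon to infinity. Eq.~\eqref{p} says
\[
\frac{d}{d\tau}\frac Ip=c+O(p+a)+O(\sigma)\frac Ip .
\]
Gr\"onwall's inequality gives $I/p=O(j^{-2}+\tau)$, so the last term has a bounded integral. With \eqref{split} and \eqref{bound} we get
\[
\frac Ip=\frac{1}{6j^{2}}+c\tau+O\big(1+\ln(1+j^{2}\tau)\big).
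\]
Moreover $d\ln\sigma/d\tau=-2+O(j^{2})$, so $\sigma=\sigma_1+O(j^{4}e^{-\tau})$. We insert these in $\beta=p+\varphi$, and use \eqref{split} and $\tau=\ln(r/r_h)+O(j^{2})$. For $\tau\leq\tau_1$ we simply have $\beta=\beta_1+O(j^{4})$. Altogether
\begin{equation}\label{run}
\frac{1-h^{2}/r^{2}}{1-f}=\frac{j^{2}(6+3\varrho-\varrho^{2})}{1+6c\,j^{2}\ln(r/r_h)}\,(1+\mathcal R),
\end{equation}
where $\mathcal R=O(j^{2})$ uniformly on $r\geq r_h$, and $\mathcal R\to0$ as $r\to\infty$. The squashing thus runs like a marginally irrelevant coupling. For $j^{2}\ln(r/r_h)\gg1$ the spin drops out and $\beta\simeq1/[c\ln(r/r_h)]$. This is the second formula of \eqref{main}, and (c) is proved.

Finally we compare with Kerr. Inserting \eqref{V1} in \eqref{lin1} gives, at order $j^{2}$,
\[
\Delta=j^{2}\Big(\frac32a^{2}-\frac{3a}{n}\Big),\qquad\vartheta=\frac{j^{2}}{n}\Big(3a-\frac72a^{2}\Big).
\]
By \eqref{run} the error in $\Delta$ is $O(j^{4}(1+\tau))$, which is integrable against $a$. Hence at each fixed $r$, up to terms $O(j^{4})$,
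\begin{equation}\label{second}
f=(1-\varrho)\Big[1+\frac{j^{2}}{2n}\varrho(5-7\varrho)\Big],\qquad\delta=j^{2}\Big(\frac{3\varrho^{2}}{2n}-\frac{\varrho^{3}}{2}\Big),\qquad\frac hr=1-\frac{j^{2}}{2}\varrho(6+3\varrho-\varrho^{2}).
\end{equation}
The $(t,r,\psi)$ space over a point of $\mathbb{CP}^{N}$ is the fixed set of $U(N)$. It is therefore totally geodesic, and plays the role of the equatorial plane. By \eqref{est}, its metric agrees to first order in $j$ with the equatorial Kerr metric of mass $r_h/2$ and rotation parameter $jr_h$. At second order we compare three invariants: $\Omega_H$, the circumferential radius $h_H=h(r_h)$, and the surface gravity $\kappa=e^{\delta}f'/(2r)$ at $r_h$. From \eqref{second},
\begin{equation}\label{kerr}
2\kappa h_H=1-\frac{9n-1}{2n}(\Omega_Hh_H)^{2}+O(j^{4}).
\end{equation}
The Kerr black hole has $h_H=2M$ and $2\kappa h_H=1-(\Omega_Hh_H)^{2}$ exactly. The coefficient in \eqref{kerr} is $22/5$ in seven dimensions and increases with $m$, so the two geometries always differ.

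\section{Discussion}

We have extended the $1/r$ black hole of \cite{CD} from static to rotating solutions of the full vacuum equations. The main outcomes are as follows.

\begin{itemize}
\item Pure Lovelock gravity of every order $m\geq2$ has asymptotically flat rotating black holes in all odd $d\geq3m+1$. Below this dimension the static hole has no nearby solution with equal nonzero spins. The $1/r$ potential is thus the slowest falloff that allows this kind of rotation.

\item In $d=3m+1$ the potential remains $1/r$, and the metric becomes spherical at infinity even relative to the potential. It does so only logarithmically, at a limiting rate that does not depend on the spin.

\item These black holes are distinguished from Kerr by \eqref{kerr}, which involves neither waves nor matter. They also have $h<r$ everywhere. An equal spin Myers-Perry metric with a positive radius dependent mass has $h>r$, so it cannot describe them at second order in the spin.
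\end{itemize}

The proof covers small equal spins in odd dimensions, and hence the members of the spectrum $d=3m+1$ with even $m$. It gives existence, local uniqueness and controlled approximations, but no closed form. Result (b) does not exclude solutions whose squashing becomes comparable with the potential far from the hole. Unequal spins, even dimensions, rapid rotation and dynamical stability remain open. Since \eqref{E} is exact for any size of the common spin, it provides a starting point for following these solutions towards extremality.

\end{document}
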